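\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\sL}{\mathscr L}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
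\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ano}{Ano}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Anomalies without decay assumptions]{Anomalies of Dirac type operators without decay assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anomaly of a Dirac type operator on $\R^{2n}$ is the scaling limit at infinity of its homological index. Carey, Grosse and Kaad computed it for connections in temporal gauge whose time derivative has compact support. We show that no gauge or decay condition is needed. If the curvature and its first two covariant derivatives are bounded, then the anomaly is the regularised integral of the Chern form whenever the homological index is defined, and we determine exactly when this happens. For $n\ge2$ the number of derivatives is sharp: for each $\alpha<1$ there are connections with $C^{1,\alpha}$-bounded curvature whose Chern form vanishes identically and whose anomaly is any prescribed real number.
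\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Dirac operator on Euclidean space is usually not Fredholm, but the trace of a difference of functions of its two Laplacians can serve as a substitute for the index. This idea was developed by Boll\'e et al.\ \cite{BGGSS}, Gesztesy and Simon \cite{GS}, and Borisov, M\"uller and Schrader \cite{BMS}. The version which uses powers of resolvents is the homological index of Carey and Kaad \cite{CK}. Its scaling limit at zero is the Witten index and its scaling limit at infinity is the anomaly.

Carey, Grosse and Kaad \cite{CGK} proved a local formula for the anomaly on $\R^{2n}$. They assume that the coefficients $a_j$ of the connection are bounded together with all their derivatives, that $a_{2n}=0$, and that each $\pa a_j/\pa x_{2n}$ has compact support. They leave open the problem of finding the weakest conditions under which the anomaly exists.

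Later work has concentrated on trace formulas and on the Witten index. The papers \cite{CGK2,CLPS} treat operators $\pa_s+A(s)$ under Schatten class conditions which, for multiplication operators, force the perturbation to be integrable. Massless Dirac operators are studied further in \cite{CGLNSZ}, and Callias type operators in \cite{Fu,Ke}. As far as we know, the theorem of \cite{CGK} remains the closest result on the anomaly.

The best that one could ask for is that the local formula should hold \emph{whenever the homological index exists}. We prove this under a regularity assumption, and we show that it is false with less regularity.

\subsection{Dirac type operators}
Put $d=2n$. Let $c_1,\dots,c_{d-1}$ be anticommuting selfadjoint unitaries on $\C^{2^{n-1}}$, normalised as in \cite{CGK} by $c_1\cdots c_{d-1}=(-i)^{n-1}$. Let $a_1,\dots,a_d:\R^d\to M_N(\C)$ be smooth and selfadjoint, not necessarily bounded, and put
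\[
\na_j=\pa_j+ia_j,\qquad R_{jk}=[\na_j,\na_k],\qquad R=\sum_{j<k}R_{jk}\,dx_j\wedge dx_k .
\]
The covariant derivative of a matrix function $f$ is $\de_jf=[\na_j,f]$. Unless we say otherwise, the following is in force.

\begin{assu}\label{a:main}
The functions $R_{jk}$ and $\de_iR_{jk}$ are bounded.
\end{assu}

On $L^2(\R^d)\otimes\C^N\otimes\C^{2^{n-1}}$ we consider
\[
\cD_\pm=\pm\na_d+i\sum_{j<d}c_j\na_j,\qquad L=-\sum_{j=1}^d\na_j^2 .
\]
Multiplying out gives
\[
\De_1:=\cD_+\cD_-=L+G+F/2,\qquad \De_2:=\cD_-\cD_+=L+G-F/2,
\]
where
\[
F=-2i\sum_{j<d}c_jR_{jd},\qquad G=-\sum_{j<k<d}c_jc_kR_{jk}
\]
are the electric and the magnetic part of the curvature. The operators $L,\De_1,\De_2$ are nonnegative and essentially selfadjoint on $C_c^\infty$, and their closures have a common domain. The Chern form is
\[
\ch=\frac{1}{(2\pi i)^n\,n!}\,\tr_{\C^N}(R^n).
\]

\subsection{Scaling limits of the homological index}
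We allow the degree to be a real number.

\begin{dfn}
Let $m>0$. The \emph{homological index exists in degree $m$} if $(\la+\De_2)^{-m}-(\la+\De_1)^{-m}$ is of trace class for one, and hence by Lemma \ref{l:ssf} for every, $\la>0$. We then put
\[
\Ind_m(\la)=\la^m\Tr\big((\la+\De_2)^{-m}-(\la+\De_1)^{-m}\big).
\]
The \emph{anomaly} is $\Ano_m=\lim_{\la\to\infty}\Ind_m(\la)$, provided that the limit exists.
\end{dfn}

Let $\ell^1(L^2)$ be the space of matrix functions for which
\[
\|f\|_{\ell^1}=\sum_{z\in\mathbb Z^d}\|f\|_{L^2(z+[0,1)^d)}
\]
is finite. Write $\La f=f-\sum_j\de_j^2f$. Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and put $\chi_k(x)=\chi(x/k)$.

\medskip
{\it We prove three main results. First, the homological index exists in some degree if and only if $F=\La W$ with $W\in\ell^1(L^2)$ (Theorem \ref{t:exist}).

Second, if the second covariant derivatives of $G$ are bounded, then
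\begin{equation}\label{eq:main}
\Ano_m=\lim_{k\to\infty}\int_{\R^d}\chi_k\,\ch
\end{equation}
in every degree $m$ in which the homological index exists. The existence of both limits is part of the assertion (Theorem \ref{t:main}).

Third, if $n\ge2$ and $\alpha<1$, then \eqref{eq:main} fails for $U(1)$-connections with $C^{1,\alpha}$-bounded curvature. The Chern form can vanish identically while the anomaly takes any prescribed real value, or does not exist (Theorem \ref{t:sharp}).}
\medskip

The first two results apply to every connection with coefficients in $C_b^\infty$, and so they settle the problem of \cite{CGK} in the class considered there. They also allow constant magnetic backgrounds, and electric fields which are not integrable (Remark \ref{r:nonint}). When $F$ is integrable, bounded curvature alone is enough for \eqref{eq:main} (Proposition \ref{p:L1}).

Two points are left open. We do not characterise existence in an individual degree $m\in(n-1,n]$. For $n=1$ we have $G=0$, and we do not know whether the bound on $\de_iR$ can be dropped when $F$ is not integrable.

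\subsection{Methods}
The cancellation of terms of low Clifford degree is the usual mechanism of local index theory \cite{BGV}, and we use it as in \cite{CGK}. The passage between resolvents and semigroups through the spectral shift function follows \cite{BGGSS,GS}. That $\ell^1(L^2)$ is a sufficient condition for trace class estimates goes back to Birman and Solomyak; see \cite[Chapter 4]{Si} and \cite{FP}.

The additional idea is a duality. The trace class property controls $F$ only up to two derivatives. The heat supertrace is the pairing of $F$ with an explicit density, and we bound exactly two derivatives of this density, uniformly for small times.

\section{Preliminaries}

\subsection{Notation}
We write $V_1=G+F/2$, $V_2=G-F/2$ and
\[
E(t)=e^{-tL},\qquad E_j(t)=e^{-t\De_j},\qquad \Theta(t)=\Tr\big(E_2(t)-E_1(t)\big).
\]
The trace class is $\sL^1$, with norm $\|\cdot\|_1$, and $\tr$ is the trace on $\C^N\otimes\C^{2^{n-1}}$. If an operator $K$ has a continuous kernel, then $\diag K$ is the function $K(x,x)$. We also use the norm $\|f\|_{\ul}=\sup_x\|f\|_{L^2(x+[0,1)^d)}$. Constants $C$ do not depend on $t\in(0,1]$ or on the points of $\R^d$.

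\subsection{The spectral shift function}
We need the following form of Krein's theorem, due to Birman and Solomyak; see \cite[Chapter 8]{Ya} or \cite{Pe}. Let $A,B$ be selfadjoint with spectra in a compact interval $I$, and let $A-B\in\sL^1$. Then there is $\xi_0\in L^1(I)$ such that $f(A)-f(B)$ is of trace class, with trace $\int_If'\xi_0$, for every $f$ with H\"older continuous derivative on $I$.

\begin{lemma}\label{l:ssf}
Suppose that $(\la_0+\De_2)^{-m_0}-(\la_0+\De_1)^{-m_0}\in\sL^1$ for some $\la_0,m_0>0$. Then the same holds for all $\la>0$ and $m\ge m_0$, the difference $E_2(t)-E_1(t)$ is of trace class for $t>0$, and
\begin{equation}\label{eq:laplace}
\Ind_m(\la)=\frac1{\Gamma(m)}\int_0^\infty u^{m-1}e^{-u}\,\Theta(u/\la)\,du .
\end{equation}
Moreover $\Theta$ is continuous and $|\Theta(t)|\le Ct$ for $t\ge1$. In particular, if $\Theta(t)\to\gamma$ as $t\to0$, then $\Ano_m=\gamma$ for all $m\ge m_0$.
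\end{lemma}

\begin{proof}
As functions of $y=(\la_0+\mu)^{-m_0}\in[0,\la_0^{-m_0}]$, both $e^{-t\mu}$ and
\[
(\la+\mu)^{-m}=y^{m/m_0}\big(1+(\la-\la_0)y^{1/m_0}\big)^{-m}
\]
have H\"older continuous derivatives. The trace class assertions follow. After a change of variables we obtain a function $\xi$ with $\int_0^\infty|\xi|(1+\mu)^{-m_0-1}d\mu<\infty$ and
\[
\Theta(t)=t\int_0^\infty e^{-t\mu}\xi\,d\mu,\qquad \Ind_m(\la)=m\la^m\int_0^\infty(\la+\mu)^{-m-1}\xi\,d\mu .
\]
The remaining assertions follow from Fubini's theorem and dominated convergence.
\end{proof}

\subsection{Gaussian kernels}
Let $g_t(x)=(4\pi t)^{-n}e^{-|x|^2/4t}$. For $\mu>0$, let $\cG^\mu$ consist of the operator families $K(t)$, $0<t\le1$, with jointly continuous kernels such that
\[
|K(t;x,y)|\le Ct^{\mu-1}g_{2t}(x-y).
\]
We call $C$ a constant for $K$. Put $(K*K')(t)=\int_0^tK(t-s)K'(s)\,ds$. The semigroup property of $g_t$ gives $\cG^\mu*\cG^\nu\subset\cG^{\mu+\nu}$, where the constants multiply and acquire the factor $\Gamma(\mu)\Gamma(\nu)/\Gamma(\mu+\nu)$. Note that $\diag K(t)=O(t^{\mu-1-n})$ for $K\in\cG^\mu$.

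Let $\tau(x,y)$ be parallel transport from $y$ to $x$ along the segment, and let $q(t)$ have the kernel $g_t(x-y)\tau(x,y)$. The next lemma is Levi's parametrix construction.

\begin{lemma}\label{l:gauss}
We have $E-q\in\cG^{5/2}$ and $E_j-q\in\cG^2$. If $K\in\{E,E_1,E_2\}$, then $K\in\cG^1$ and $\na_iK,\ K\na_i\in\cG^{1/2}$.
\end{lemma}

\begin{proof}
Fix $y$ and use the radial gauge, in which $\tau(\cdot,y)=1$. Then $\na_j=\pa_j+\beta_j$ with
\begin{equation}\label{eq:radial}
\beta_j(x)=\sum_i(x-y)_i\int_0^1u\,R_{ij}\big(y+u(x-y)\big)\,du .
\end{equation}
Thus $\sum_j(x-y)_j\beta_j=0$ and $|\beta|\le C|x-y|$. Since $R_{jj}=0$ and $\pa_jR=\de_jR-[\beta_j,R]$, we also have $|\operatorname{div}\beta|\le C(|x-y|+|x-y|^2)$. Hence $\na_iq\in\cG^{1/2}$, and
\[
\rho:=(\pa_t+L)q=-g_t\Big(\operatorname{div}\beta+\sum_j\beta_j^2\Big)\in\cG^{3/2}.
\]
Duhamel's formula gives $E=q-E*\rho$ and $E_j=E-E_j*V_jE$. By iteration,
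\begin{equation}\label{eq:series}
E=\sum_{k\ge0}(-1)^kq*\rho^{*k},\qquad E_j=\sum_{k\ge0}(-1)^kE*(V_jE)^{*k}.
\end{equation}
Because of the Gamma factors, both series converge in $\cG^1$, and they converge in $\cG^{1/2}$ after $\na_i$ is applied on the left. Finally $K\na_i=-(\na_iK)^*$.
\end{proof}

For a bounded operator $K$ we define $\de_iK=[\na_i,K]$ as a map from $C_c^\infty$ to distributions. If this commutator is bounded, then $K$ preserves the domain of $\na_i$, so the Leibniz rule holds for such operators. On kernels, $\de_i$ is the covariant derivative in the direction $\pa_{x_i}+\pa_{y_i}$. Therefore
\begin{equation}\label{eq:diag}
\de_i\diag K=\diag\de_iK
\end{equation}
whenever $K$ and $\de_iK$ have continuous kernels.

\begin{lemma}\label{l:comm}
If $K\in\{E,E_1,E_2\}$, then $\de_iK$ and $\de_l\de_iK$ belong to $\cG^{3/2}$.
\end{lemma}

\begin{proof}
Write $K(t)=e^{-tH}$ with $H=L+V$. We have
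\[
[\na_i,H]=-\sum_j(R_{ij}\na_j+\na_jR_{ij})+\de_iV .
\]
This is a first order operator with bounded coefficients, whether we move the derivatives to the right or to the left. As $C_c^\infty$ is a core for $H$, the identity holds in the sense of forms on the domain of $H$, and so
\begin{equation}\label{eq:dK}
\de_iK=-K*[\na_i,H]K=\sum_j\big(K*R_{ij}\na_jK+K\na_j*R_{ij}K\big)-K*(\de_iV)K .
\end{equation}
Thus $\de_iK\in\cG^{3/2}$. Moving the derivatives in $[\na_i,H]$ to the right shows that $\na_j\de_iK\in\cG^1$, and moving them to the left shows that $(\de_iK)\na_j\in\cG^1$. Consequently
\[
\de_l(\na_jK)=R_{lj}K+\na_j\de_lK\in\cG^1,\qquad \de_l(K\na_j)=KR_{lj}+(\de_lK)\na_j\in\cG^1 .
\]
It follows that $\de_l$ maps the sum over $j$ in \eqref{eq:dK} into $\cG^{3/2}$.

For the last term, let $A$ be any bounded continuous matrix function and let $K,K'\in\{E,E_1,E_2\}$. Then
\begin{equation}\label{eq:sandwich}
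\de_l(K*AK')=\de_lK*AK'+K*A\,\de_lK'+\big\{K\na_l*AK'-K*A\na_lK'\big\}.
\end{equation}
The expression in braces lies in $\cG^{3/2}$ with constant $C\|A\|_\infty$. We apply this with $A=\de_iV$.
\end{proof}

Observe that the braces in \eqref{eq:sandwich} equal $K*(\de_lA)K'$ when $\de_lA$ is bounded and continuous. Thus a derivative of $A$ can always be exchanged for a factor $t^{-1/2}$.

\section{Existence of the homological index}\label{s:exist}
In this section we find a necessary and sufficient condition for the homological index to exist. For a bounded matrix function $f$, put
\[
\cT_t(f)=\tfrac12\big(E_1*fE_2+E_2*fE_1\big)(t).
\]
Duhamel's formula shows that $\cT_t(F)=E_2(t)-E_1(t)$.

\begin{prop}\label{p:trace}
Let $f$ be smooth and bounded, and let $0<t\le1$.
\begin{enumerate}
\item If $f\in\ell^1(L^2)$, then $\|\cT_t(f)\|_1\le Ct^{1-n}\|f\|_{\ell^1}$.
\item If $f=\La W$ with $W\in\ell^1(L^2)$, then $\|\cT_t(f)\|_1\le Ct^{-n}\|W\|_{\ell^1}$, and $\cT_t(\La(\chi_kW))\to\cT_t(f)$ in trace norm as $k\to\infty$.
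\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the kernels of $K$ and $K'$ are bounded by $g_{2t}(x-y)$, and that $f$ is supported in a unit cube with corner $z$. Put $w(x)=e^{-|x-z|}$. The Hilbert--Schmidt norms of $fKw^{-1}$ and $wK'$ are at most $Ct^{-n/2}\|f\|_{L^2}$ and $Ct^{-n/2}$. Summing over cubes gives $\|fKK'\|_1\le Ct^{-n}\|f\|_{\ell^1}$ for general $f$. We combine this with Lemma \ref{l:gauss}, the semigroup property and the bound $\|\De_jE_j(t)\|\le1/t$ to obtain
\begin{equation}\label{eq:tn}
\|fE_j(t)\|_1+t^{1/2}\|f\na_iE_j(t)\|_1+t\|fLE_j(t)\|_1\le Ct^{-n}\|f\|_{\ell^1}.
\end{equation}
Part (1) follows, since one of the two times in the integrand of $\cT_t(f)$ is at least $t/2$.

For (2), note that $W$ is smooth by elliptic regularity. Put $X_t=(t^{-1}+\De_1)^{-1}$ and $T=X_tfE_2(t/4)$. Suppose first that $W$ has compact support. As an operator, multiplication by $f$ is then
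\[
W+L\circ W+W\circ L+2\sum_j\na_j\circ W\circ\na_j .
\]
Since $\|X_t\|\le t$, $\|X_t\na_j\|\le Ct^{1/2}$ and $\|X_tL\|\le C$, the estimate \eqref{eq:tn} gives
\begin{equation}\label{eq:T}
\|T\|_1\le Ct^{-n}\|W\|_{\ell^1}.
\end{equation}
In general, the operators $T_k$ associated with $\chi_kW$ form a Cauchy sequence in $\sL^1$. Their limit is $T$, as one sees by pairing on the left with the dense set $(t^{-1}+\De_1)C_c^\infty$. So \eqref{eq:T} always holds.

We have $E_1(s)fE_2(t-s)=(t^{-1}E_1(s)-E_1'(s))\,T\,E_2(3t/4-s)$. An integration by parts yields
\begin{align*}
\int_0^{t/2}E_1(s)fE_2(t-s)\,ds={}&TE_2(3t/4)-E_1(t/2)TE_2(t/4)\\
&+\int_0^{t/2}E_1(s)\,T\,(t^{-1}+\De_2)E_2(3t/4-s)\,ds .
\end{align*}
The right hand side is linear in $T$ and has trace norm at most $C\|T\|_1$. The other three half integrals in $\cT_t(f)$ are handled by taking adjoints and by exchanging the indices $1$ and $2$.
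\end{proof}

We now prove the converse. The point is to recover a multiplication operator from the diagonal of a heat kernel.

\begin{prop}\label{p:nec}
If the homological index exists in some degree, then $F=\La W$ for some $W\in\ell^1(L^2)$.
\end{prop}

\begin{proof}
Put $X=(1+\De_1)^{-1}$ and $Y=(1+\De_2)^{-1}$. For large $k\in\mathbb N$, Lemma \ref{l:ssf} shows that
\[
XFY^{k+1}=(Y-X)Y^k=(Y^{k+1}-X^{k+1})-X(Y^k-X^k)\in\sL^1 .
\]
Hence $XFE_2(t)\in\sL^1$ for every $t>0$.

Fix $s>0$ so small that $P=\diag E_2(2s)$ satisfies $|(8\pi s)^nP-1|\le1/2$. This is possible by Lemma \ref{l:gauss}. By Lemma \ref{l:comm} and \eqref{eq:diag}, the function $P^{-1}$ and its first two covariant derivatives are bounded.

Let $\Psi$ be a smooth matrix function with compact support. Kato's inequality \cite{HSU} gives $|\Psi|\le(1-\sum_j\pa_j^2)^{-1}|\La\Psi|$, and so $\|\Psi\|_{\ul}\le\|\La\Psi\|_{\ul}$. Integration by parts against a cutoff function then gives $\|\de_j\Psi\|_{\ul}\le C\|\La\Psi\|_{\ul}$. Therefore $Z=(P^{-1}\Psi)^*$ satisfies
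\[
\|Z\|_{\ul}+\sum_j\|\de_jZ\|_{\ul}+\|\La Z\|_{\ul}\le C\|\La\Psi\|_{\ul}.
\]
Consider the operator
\[
M=(1+\De_1)ZE_2(s)=\Big((\La Z)+V_1Z-ZV_2-2\sum_j(\de_jZ)\na_j+Z\De_2\Big)E_2(s).
\]
If the kernel of $K$ is bounded by a fixed Gaussian, then the Cauchy--Schwarz inequality gives $\|fK\|\le C\|f\|_{\ul}$. We apply this to each term, writing $\De_2E_2(s)=E_2(s/2)\cdot\De_2E_2(s/2)$ in the last one. The result is $\|M\|\le C\|\La\Psi\|_{\ul}$.

Now $M^*X=E_2(s)P^{-1}\Psi$, and therefore
\[
\int\tr(F\Psi)=\int\tr(P^{-1}\Psi FP)=\Tr\big(E_2(s)P^{-1}\Psi FE_2(s)\big)=\Tr\big(M^*XFE_2(s)\big).
\]
We conclude that $|\int\tr(F\Psi)|\le C\|\La\Psi\|_{\ul}$. The dual of $c_0(L^2)$ is $\ell^1(L^2)$, so the Hahn--Banach theorem provides $W\in\ell^1(L^2)$ with $\int\tr(F\Psi)=\int\tr(W\La\Psi)$ for all $\Psi$. This means that $F=\La W$.
\end{proof}

\begin{thm}\label{t:exist}
Under Assumption \ref{a:main} the following are equivalent:
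\begin{enumerate}
\item the homological index exists in some degree $m>0$;
\item it exists in every degree $m>n$;
\item $F=\La W$ for some $W\in\ell^1(L^2)$.
\end{enumerate}
If $F\in\ell^1(L^2)$, then it exists in every degree $m>n-1$. If $F\ne0$, then it exists in no degree $m\le n-1$.
\end{thm}

\begin{proof}
We use the identity
\begin{equation}\label{eq:mellin}
A:=(1+\De_2)^{-m}-(1+\De_1)^{-m}=\frac1{\Gamma(m)}\int_0^\infty t^{m-1}e^{-t}\big(E_2(t)-E_1(t)\big)\,dt .
\end{equation}
Under either hypothesis on $F$, Proposition \ref{p:trace} bounds $\|E_2(t)-E_1(t)\|_1$ for $t\le1$, and telescoping gives the bound $Ct$ for $t\ge1$. So the integral converges in $\sL^1$ for $m>n$ under (3), and for $m>n-1$ if $F\in\ell^1(L^2)$. Together with Proposition \ref{p:nec}, this proves all but the last assertion.

Let $F\ne0$, and choose a cutoff $f$ of $F$ with compact support and $\gamma=\int\tr(fF)>0$. Lemma \ref{l:gauss} and the bound on $\de_jF$ give
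\[
\Tr\big(fE_1(u)FE_2(v)\big)=(4\pi(u+v))^{-n}\big(\gamma+O(\sqrt{u+v})\big),\qquad u+v\le1 .
\]
By \eqref{eq:tn}, this trace is bounded when $u+v$ is bounded away from zero. Inserting $E_2-E_1=E_1*FE_2$ in \eqref{eq:mellin}, we find $c,t_0>0$ such that, for small $\ep>0$,
\[
\operatorname{Re}\Tr\big(fE_1(\ep)AE_2(\ep)\big)\ge c\int_0^{t_0}t^m(t+2\ep)^{-n}\,dt-C .
\]
If $m\le n-1$, the right hand side tends to infinity as $\ep\to0$. Hence $A\notin\sL^1$.
\end{proof}

\section{Small time expansion of the supertrace}\label{s:exp}
Our next task is to write $\Theta(t)$ as the pairing of $F$ with a density, and to estimate two derivatives of that density.

\subsection{Preliminaries on Clifford algebras}
A product of distinct $c_j$ has trace zero unless it is empty or contains all $d-1$ generators, and $c_1\cdots c_{d-1}$ has trace $(-2i)^{n-1}$; see \cite[Section 6.1]{CGK}. Let $\Pi$ be the orthogonal projection of $M_N(\C)\otimes M_{2^{n-1}}(\C)$ onto $M_N(\C)\otimes\operatorname{span}\{c_j\}$. It commutes with the $\de_j$, it is symmetric for the pairing $\tr(AB)$, and $\Pi F=F$. The trace property shows that
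\begin{equation}\label{eq:kill}
\Pi(c_{j_1}\cdots c_{j_p})=0\qquad\text{if $p$ is even and $p<d-2$.}
\end{equation}

Write $R=B+e\wedge dx_d$, where $e=\sum_{j<d}R_{jd}\,dx_j$. Let $B^{(1)},\dots,B^{(n-1)}$ be matrix valued two-forms in $dx_1,\dots,dx_{d-1}$, and let $G^{(i)}=-\sum_{j<k}c_jc_kB^{(i)}_{jk}$. The trace property also gives
\begin{equation}\label{eq:wedge}
\frac{(-1)^{n-1}}{(4\pi)^n}\tr\big(FG^{(1)}\cdots G^{(n-1)}\big)\,dx=\frac{\tr_{\C^N}\big(e\wedge B^{(1)}\wedge\dots\wedge B^{(n-1)}\big)\wedge dx_d}{(2\pi i)^n}.
\end{equation}
Since $\tr R^n=n\tr(e\wedge B^{n-1})\wedge dx_d$, it follows that
\begin{equation}\label{eq:ch}
\tr(F\Phi_0)\,dx=\ch,\qquad\text{where}\quad\Phi_0:=\frac{(-1)^{n-1}}{(4\pi)^n(n-1)!}\,\Pi(G^{n-1}).
\end{equation}

\subsection{The density}
For $0<t\le1$ define
\[
\Phi_t=\tfrac12\,\Pi\diag\big(E_1*E_2+E_2*E_1\big)(t).
\]
If $f\in C_c^\infty$ and $\Pi f=f$, then $E_j(s)fE_k(t-s)$ is a product of two Hilbert--Schmidt operators, and computing its trace gives
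\begin{equation}\label{eq:pair}
\Tr\cT_t(f)=\int\tr(f\Phi_t).
\end{equation}

To describe $\Phi_t$ we use the Brownian bridge from $x$ to $x$ in time $t$ with transition density $g_s$. Let $y_1,\dots,y_{n-1}$ be its positions at $n-1$ independent uniform times, taken in increasing order, and let $\EE$ be the expectation. Then $\EE|y_i-x|^2\le Ct$ and
\begin{equation}\label{eq:S}
\sum_i\EE f(y_i)=(n-1)\,S_tf(x),
\end{equation}
where $S_t$ is convolution with the probability density $\int_0^1g_{u(1-u)t}\,du$. We put $G_x(y)=\tau(x,y)G(y)\tau(y,x)$. The regularity of $G$ is measured by
\[
\kappa(t)=\inf\Big\{\max_{i,l}\|\de_l\de_iG'\|_\infty+t^{-1/2}\max_i\|\de_iG''\|_\infty\Big\},
\]
where the infimum is over all smooth decompositions $G=G'+G''$. It is finite by Assumption \ref{a:main}.

\begin{prop}\label{p:density}
The function $\Phi_t$ is of class $C^2$, and
\begin{equation}\label{eq:C2}
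\|\La\Phi_t\|_\infty\le C\big(1+\kappa(t)\big).
\end{equation}
Furthermore, uniformly in $x$,
\begin{equation}\label{eq:lead}
\Phi_t(x)=\frac{(-1)^{n-1}}{(4\pi)^n(n-1)!}\,\Pi\,\EE\big[G_x(y_1)\cdots G_x(y_{n-1})\big]+O(t).
\end{equation}
In particular, $\Phi_t\to\Phi_0$ uniformly as $t\to0$.
\end{prop}

\begin{proof}
We insert the finite expansion
\[
E_j=\sum_{k<n}(-1)^kE*(V_jE)^{*k}+(-1)^nE_j*(V_jE)^{*n}
\]
in the definition of $\Phi_t$. This produces finitely many words
\begin{equation}\label{eq:word}
K_0*A_1K_1*\dots*A_pK_p,\qquad K_i\in\{E,E_1,E_2\},\quad A_i\in\{1,F,G\}.
\end{equation}
Exactly one $A_i$ equals $1$, and we call the other $p-1$ the vertices.

In a word with fewer than $n$ vertices, all $K_i$ equal $E$, which commutes with the $c_j$. Among these words, those with an odd number of vertices $F$ cancel between $E_1*E_2$ and $E_2*E_1$. By \eqref{eq:kill}, the others are annihilated by $\Pi$ unless they have exactly $n-1$ vertices, all equal to $G$. Since $(E*E)(s)=sE(s)$, summing over the position of the factor $1$ produces the total time $t$. Hence
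\begin{equation}\label{eq:split}
\Phi_t=(-1)^{n-1}t\,\Pi\diag I(t)+\Pi\diag J(t),\qquad I=E*(GE)^{*(n-1)},
\end{equation}
where $J$ is a linear combination of words \eqref{eq:word} with $p\ge n+1$. We have $I\in\cG^n$ and $J\in\cG^{n+2}$. Thus the first term in \eqref{eq:split} is $O(1)$ and the second is $O(t)$.

Now apply $\de_l\de_i$ to a word of the form \eqref{eq:word}, and use Lemma \ref{l:comm}. Every resulting term lies in $\cG^{p+1}$, except those in which both derivatives fall on the same vertex. By \eqref{eq:sandwich} these lie in $\cG^{p+1/2}$. Together with \eqref{eq:diag}, this shows that $\Phi_t\in C^2$ and that $\La\diag J(t)=O(t^{1/2})$.

In the exceptional terms for $I$, we split the vertex concerned as $G'+G''$. We let both derivatives act on $G'$, and we use \eqref{eq:sandwich} with $A=\de_iG''$. The diagonal of such a term is then bounded by
\[
Ct^{-1}\big(\|\de_l\de_iG'\|_\infty+t^{-1/2}\|\de_iG''\|_\infty\big).
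\]
The other terms for $I$ have diagonal $O(t^{-1})$. This proves \eqref{eq:C2}.

By Lemma \ref{l:gauss}, replacing each $E$ in $I$ by $q$ changes $t\diag I(t)$ by $O(t^{3/2})$. The Gaussian factors then define a measure on the intermediate points which is the law of $(y_1,\dots,y_{n-1})$ multiplied by $(4\pi t)^{-n}t^{n-1}/(n-1)!$. In the radial gauge centred at $x$, \eqref{eq:radial} gives
\[
|\tau(y_i,y_{i+1})-1|\le C\big(|y_i-x|^2+|y_{i+1}-x|^2\big),
\]
and the expectation of this is $O(t)$. This proves \eqref{eq:lead}. The last assertion follows from $|G_x(y)-G(x)|\le C|x-y|$.
\end{proof}

\begin{lemma}\label{l:pair}
Let $f=\La W$ be smooth and bounded, with $W\in\ell^1(L^2)$ and $\Pi W=W$. Then
\[
\Tr\cT_t(f)=\int\tr(W\La\Phi_t).
\]
\end{lemma}

\begin{proof}
For $\chi_kW$ in place of $W$, this is \eqref{eq:pair} after an integration by parts. We let $k\to\infty$, using Proposition \ref{p:trace}(2), the bound \eqref{eq:C2} and the inclusion $\ell^1(L^2)\subset L^1$.
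\end{proof}

\section{A local formula for the anomaly}\label{s:local}
We can now prove the main theorem. Its extra hypothesis is automatic when $n=1$.

\begin{thm}\label{t:main}
Suppose that Assumption \ref{a:main} holds and that the functions $\de_l\de_iG$ are bounded. Let $m>0$ be any degree in which the homological index exists. Then the anomaly exists in degree $m$, and
\[
\Ano_m=\lim_{k\to\infty}\frac1{(2\pi i)^n\,n!}\int_{\R^{2n}}\chi_k\,\tr_{\C^N}(R^n).
\]
In particular, the limit on the right exists and does not depend on $\chi$, and the anomaly does not depend on the degree. If $\ch$ is integrable, then $\Ano_m=\int\ch$.
\end{thm}

\begin{proof}
By Theorem \ref{t:exist} we have $F=\La W$ with $W\in\ell^1(L^2)$, and we may replace $W$ by $\Pi W$. Lemma \ref{l:pair} gives $\Theta(t)=\int\tr(W\La\Phi_t)$.

The function $\kappa$ is bounded. By Proposition \ref{p:density}, the family $\La\Phi_t$ is therefore bounded in $L^\infty$, and it converges to $\La\Phi_0$ in the sense of distributions. Hence it converges in the weak-$*$ topology of $L^\infty$. Since $W\in L^1$, we obtain
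\[
\lim_{t\to0}\Theta(t)=\int\tr(W\La\Phi_0).
\]
The function $\Phi_0$ and its first two covariant derivatives are bounded. Dominated convergence and \eqref{eq:ch} now give
\[
\int\tr(W\La\Phi_0)=\lim_k\int\tr\big(W\La(\chi_k\Phi_0)\big)=\lim_k\int\chi_k\tr(F\Phi_0)=\lim_k\int\chi_k\ch .
\]
The theorem follows from Lemma \ref{l:ssf}.
\end{proof}

\begin{rem}
The formula in the arXiv version of \cite{CGK} has an additional factor $(-1)^n$. This appears to arise because the sign $(-1)^{j_1+\dots+j_m}$ in their resolvent expansion is omitted in their Section 6. As a check, take $n=N=1$ and $a_2=0$. Then $\De_1-\De_2=F=-2\pa_2a_1$, and first order perturbation theory gives $\Theta(t)\to\frac1{4\pi}\int F=-\frac1{2\pi}\int\pa_2a_1$, in agreement with Theorem \ref{t:main}.
\end{rem}

If $F$ is integrable, the duality is unnecessary and no derivative of the curvature has to be bounded. We record this more elementary statement, in which Assumption \ref{a:main} is not imposed.

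\begin{prop}\label{p:L1}
Suppose that $R$ is bounded and $F\in L^1$. Then $\Ano_m=\int\ch$ in every degree in which the homological index exists. If $F\in\ell^1(L^2)$, this includes all degrees $m>n-1$.
\end{prop}

\begin{proof}
The diamagnetic inequality \cite{HSU} gives $|E(t;x,y)|\le g_t(x-y)$. So the second series in \eqref{eq:series} converges and $E_j\in\cG^1$. This is all that was used in Proposition \ref{p:trace}(1), and the assertion on existence follows as before.

Suppose that the homological index exists. Lemma \ref{l:ssf} still applies. As $E_2(t)-E_1(t)$ is of trace class and has a continuous kernel, we have $\Theta(t)=\int\theta_t$ with $\theta_t=\tr\diag(E_2(t)-E_1(t))$; see \cite{Br}. In the difference of the series \eqref{eq:series}, only words with an odd number of vertices $F$ remain. Such a word has pointwise trace zero unless it has at least $n$ vertices. Using \eqref{eq:S} with $k$ points, we get
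\[
|\theta_t|\le\sum_{k\ge n}\frac{C^kt^{k-n}}{(k-1)!}\,S_t|F|\le C\,S_t|F| .
\]
The right hand side converges in $L^1$ as $t\to0$.

The small time limit of $\theta_t(x)$ depends only on the connection near $x$, by finite propagation speed \cite{CGT}. By the local index theorem \cite[Chapter 4]{BGV} it equals $\tr(V_2^n-V_1^n)(-1)^n/((4\pi)^nn!)=\tr(F\Phi_0)$. Hence $\Theta(t)\to\int\ch$ by the generalised dominated convergence theorem, and we conclude by Lemma \ref{l:ssf}.
\end{proof}

\section{Failure of the local formula}\label{s:sharp}
In this section we show that the two derivatives in Theorem \ref{t:main} cannot be replaced by any smaller H\"older exponent.

\begin{thm}\label{t:sharp}
Let $n\ge2$, $0<\alpha<1$ and $\gamma\in\R$. There is a smooth $U(1)$-connection on $\R^{2n}$ with the following properties:
\begin{enumerate}
\item $a_{2n}=0$ and the $a_j$ are bounded in $C^{2,\alpha}$, so that $R$ is bounded in $C^{1,\alpha}$;
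\item the Chern form vanishes identically;
\item the homological index exists in every degree $m\ge n$;
\item $\Ano_m=\gamma$ for every $m\ge n$.
\end{enumerate}
There is also a connection satisfying (1)--(3) whose anomaly exists in no degree $m\ge n$.
\end{thm}

We place infinitely many oscillating blocks along a line. The $l$-th block has Chern form zero, but it contributes about $1/l$ to $\Theta(t)$ when $\sqrt t$ is comparable to its wavelength.

\subsection{The connection}
Put $r=1+\alpha$ and
\[
\nu_l=l^{1/(1+2r)},\qquad \ep_l=\nu_l^{-1-r},\qquad\text{so that}\quad\ep_l^2\nu_l=1/l .
\]
Let $\phi$ be a real smooth function supported in the unit ball of $\R^{d-1}$, and let $\phi_l$ be its translate by $(4l,0,\dots,0)$. Choose signs $\sigma_l=\pm1$ and define
\[
u_l(z)=\cos z_2+\sigma_l\cos z_1\sin z_2,\qquad v_l(z)=u_l(z)\cos z_1 .
\]
On $\R^{d-1}$ we consider the one-forms
\[
b_l=\ep_l\phi_l\big(v_l(\nu_lx)\,dx_1+u_l(\nu_lx)\,dx_3\big),\qquad b=\sum_{l\ge1}b_l .
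\]
Each $b_l$ is a function times the closed form $\cos(\nu_lx_1)\,dx_1+dx_3$, and the supports are disjoint. Hence $b\wedge db=0$.

Choose a smooth real function $h$ with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. Choose a real $\vartheta\in C_b^\infty(\R)$ with $\vartheta(s)=s$ for $|s|\le2$. Our connection is
\[
\sum_ja_j\,dx_j=h(x_d)\,b+\sum_{j=2}^{n-1}\vartheta(x_{2j})\,dx_{2j+1}.
\]
Let $\omega$ be the differential of the last sum. Then
\[
e=-ih'b,\qquad B=i(h\,db+\omega),\qquad\omega^{n-1}=0 .
\]
So $e\wedge B^{n-1}=0$, which is property (2).

The derivatives of $b_l$ of order $k$ are $O(\nu_l^{k-1-r})$. This gives property (1) and Assumption \ref{a:main}. If we let $G''$ be the contribution of the blocks with $\nu_l>t^{-1/2}$, it also gives
\begin{equation}\label{eq:kappa}
\kappa(t)\le Ct^{(r-2)/2}.
\end{equation}

\subsection{Existence of the homological index}
Let $F_l$ be the part of $F$ which comes from $b_l$. In the abelian case $\La=1-\sum_j\pa_j^2$, and we put $W_l=\La^{-1}F_l$. The function $F_l$ is $\ep_l$ times a bounded number of terms $w(x)e^{i\nu_lk\cdot x}$, where $k$ is a nonzero integer vector and $w$ is a translate of one of finitely many test functions. For a fixed test function $w$, the function $(1+|\eta+\xi|^2)^{-1}\hat w(\eta)$ of $\eta$ is $O(|\xi|^{-2})$ in the Schwartz space. Therefore
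\begin{equation}\label{eq:Wl}
\|F_l\|_{\ell^1}\le C\ep_l,\qquad\|W_l\|_{\ell^1}\le C\ep_l\nu_l^{-2}.
\end{equation}
Fix $0<\theta<(2-r)/2$. By Proposition \ref{p:trace},
\[
\|\cT_t(F_l)\|_1\le Ct^{-n}\ep_l\min(t,\nu_l^{-2})\le Ct^{\theta-n}\,l^{-(3+r-2\theta)/(1+2r)} .
\]
This is summable in $l$, and it is here that we need $r<2$. Thus $\|E_2(t)-E_1(t)\|_1\le Ct^{\theta-n}$ for $t\le1$, and \eqref{eq:mellin} gives property (3). Moreover
\[
\Theta(t)=\sum_l\Theta_l(t),\qquad\Theta_l(t):=\int\tr(F_l\Phi_t)=\int\tr(W_l\La\Phi_t).
\]

\subsection{Computation of the anomaly}
The operator $S_t$ multiplies $e^{i\xi\cdot x}$ by $\psi(t|\xi|^2)$, where $\psi(s)=\int_0^1e^{-su(1-u)}du$. Put
\[
\zeta(s)=\psi(s)-\psi(2s),\qquad c=\frac{\|\phi\|_{L^2}^2}{4(2\pi)^n}.
\]
Note that $0\le\zeta(s)\le C\min(s,1/s)$.

\begin{lemma}\label{l:block}
Uniformly in $l\ge1$ and $0<t\le1$,
\[
\Theta_l(t)=\frac{c\,\sigma_l}{l}\,\zeta(t\nu_l^2)+O\Big(t\ep_l+\frac{\sqrt t}{l}+\frac1{l\nu_l}\Big).
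\]
\end{lemma}

\begin{proof}
By \eqref{eq:lead} and \eqref{eq:wedge},
\[
\Theta_l(t)=\frac1{(2\pi i)^n(n-1)!}\int(-ih'b_l)\wedge\EE\big[B(y_1)\wedge\dots\wedge B(y_{n-1})\big]\wedge dx_d+O(t\ep_l).
\]
Outside an event of probability $O(t)$, all $y_i$ lie within distance $1$ of $x$. At the cost of another $O(t\ep_l)$, we may therefore replace $b$ by $b_l$, and $\omega$ by the constant form $\sum_{j=2}^{n-1}dx_{2j}\wedge dx_{2j+1}$.

Every monomial of $b_l$ and of $db_l$ contains $dx_1$ or $dx_3$. So the terms with two or more factors $db_l$ vanish, and those with none vanish because $\omega^{n-1}=0$. Write $b_l=p_1\,dx_1+p_3\,dx_3$. Then \eqref{eq:S} gives
\begin{equation}\label{eq:bil}
\Theta_l(t)=-\frac1{(2\pi)^n}\int h'\big(p_1S_t(h\pa_2p_3)-p_3S_t(h\pa_2p_1)\big)\,dx+O(t\ep_l).
\end{equation}

Put $s=t\nu_l^2$, and let $S$ multiply the Fourier mode $e^{ik\cdot z}$ by $\psi(s|k|^2)$. The function $h\phi_l$ is Lipschitz and the kernel of $S_t$ has first moment $O(\sqrt t)$. Hence
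\[
S_t(h\pa_2p_3)=\ep_l\nu_l\,h\phi_l\,(S\pa_2u_l)(\nu_lx)+O\big(\ep_l(1+\nu_l\sqrt t)\big),
\]
and similarly for $p_1$ and $v_l$. The nonconstant Fourier modes of $v_lS\pa_2u_l-u_lS\pa_2v_l$, evaluated at $\nu_lx$ and integrated against $hh'\phi_l^2$, give $O(1/\nu_l)$. The constant mode is $-2$ times the mean of $u_lS\pa_2v_l$. Since
\[
\pa_2v_l=-\cos z_1\sin z_2+\tfrac{\sigma_l}2\cos z_2+\tfrac{\sigma_l}2\cos2z_1\cos z_2,
\]
this mean is $\frac{\sigma_l}4(\psi(s)-\psi(2s))$. We substitute these expressions in \eqref{eq:bil}, using $\int hh'=1/2$ and $\ep_l^2\nu_l=1/l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
It remains to compute the anomaly. Put
\[
\eta_l(t)=\Theta_l(t)-c\,\sigma_l\,l^{-1}\zeta(t\nu_l^2).
\]
We claim that $\sum_l|\eta_l(t)|\to0$ as $t\to0$.

For fixed $l$ we have $\Theta_l(t)\to\int\tr(F_l\Phi_0)=0$ by property (2), and so $\eta_l(t)\to0$. Let $M=t^{-1/2}\log(1/t)$. By Lemma \ref{l:block}, for any $l_0$,
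\[
\sum_{l>l_0,\ \nu_l\le M}|\eta_l(t)|\le C\Big(tM^r+\sqrt t\log M+\sum_{l>l_0}\frac1{l\nu_l}\Big).
\]
The first two terms tend to zero because $r<2$, and the third is the tail of a convergent series. For the remaining blocks, \eqref{eq:C2}, \eqref{eq:kappa} and \eqref{eq:Wl} give $|\Theta_l(t)|\le C\ep_l\nu_l^{-2}t^{(r-2)/2}$. Hence
\[
\sum_{\nu_l>M}|\eta_l(t)|\le C\big((M\sqrt t)^{r-2}+(M\sqrt t)^{-2}\big)\longrightarrow0 .
\]
This proves the claim, and we have shown that
\begin{equation}\label{eq:final}
\Theta(t)=c\sum_{l\ge1}\frac{\sigma_l}{l}\,\zeta\big(t\,l^{2/(1+2r)}\big)+o(1)\qquad\text{as }t\to0 .
\end{equation}

Suppose that all $\sigma_l$ equal $\sigma$. The sum in \eqref{eq:final} is then a Riemann sum with mesh $t^{(1+2r)/2}$, and it converges by the bound on $\zeta$. By Frullani's integral,
\[
\lim_{t\to0}\Theta(t)=\sigma c\,\frac{1+2r}2\int_0^\infty\frac{\psi(s)-\psi(2s)}{s}\,ds=\sigma\gamma_0,\qquad\gamma_0:=\frac{(1+2r)\log2}{8(2\pi)^n}\,\|\phi\|_{L^2}^2 .
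\]
We choose $\sigma$ and $\phi$ so that $\sigma\gamma_0=\gamma$. Lemma \ref{l:ssf} then gives property (4).

Finally, take $\phi\ne0$ and $\sigma_l=(-1)^k$ for $l_k\le l<l_{k+1}$, where $l_{k+1}/l_k\to\infty$. Put $\la_k=\nu_{l_k}\nu_{l_{k+1}}$. By \eqref{eq:final} and the bound on $\zeta$, the function $\Theta$ is bounded near zero, and $\Theta(u/\la_k)-(-1)^k\gamma_0\to0$ for each $u>0$. It follows from \eqref{eq:laplace} that $\Ind_m(\la_k)-(-1)^k\gamma_0\to0$ for every $m\ge n$. So the anomaly does not exist.
\end{proof}

\begin{rem}\label{r:nonint}
Take instead $\nu_l=\log(l+2)$ and $\ep_l=1/(l\nu_l)$, with $\phi\ne0$. The coefficients of the connection then lie in $C_b^\infty$. Since $\sum\ep_l=\infty$, the electric field is not integrable. Since $\sum\ep_l\nu_l^{-2}<\infty$, the homological index nevertheless exists in all degrees $m>n$, by \eqref{eq:Wl} and Theorem \ref{t:exist}. Thus Theorem \ref{t:main} covers connections to which Proposition \ref{p:L1} does not apply, even within the regularity class of \cite{CGK}.
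\end{rem}

\end{document}
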